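\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wL}{\widetilde{L}}

\begin{document}

\title[Pressure gaps and convexity]{Pressure gaps, flat tori, and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short, self-contained proof of the pressure gap
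criterion of Chen, Kao, and Park for closed nonpositively curved manifolds
whose singular set comes from a flat torus of codimension 1. One argument
covers both of their classes of manifolds, with or without a flat strip. It
rests on the convexity of distance functions and on Poincar\'e recurrence,
and it uses neither the specification property nor pointwise decay rates
for geodesics near the torus.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the pressure gap for geodesic flows in nonpositive
curvature. A potential has such a gap when the nonhyperbolic part of the
flow carries less than the full pressure. Burns, Climenhaga, Fisher, and
Thompson \cite{BCFT} showed that a H\"older potential with a gap has a
unique equilibrium state, and that the gap is present whenever the potential
is locally constant near the singular set. For singular sets arising from a
flat torus of codimension 1, Chen, Kao, and Park \cite{CKP} weakened local
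constancy to a decay condition. Our purpose is to give an elementary proof
of their theorem.

Throughout, $M$ is a closed connected manifold with a Riemannian metric of
class $C^{m+2}$, where $m>0$, and $\F=(f_t)_{t\in\R}$ is its geodesic flow
on $T^1M$. The \textit{singular set} $\Sing$ consists of the unit vectors
whose geodesics carry a nonzero parallel orthogonal Jacobi field. For a
continuous potential $\vp\colon T^1M\to\R$, we write $P(\vp)$ for the
topological pressure and $P(\Sing,\vp)$ for the pressure of the restriction
to $\Sing$. The \textit{pressure gap} is the inequality
$P(\Sing,\vp)<P(\vp)$.

\subsection*{Setting}

We work under the hypotheses of \cite{CKP}:
\begin{enumerate}
\item[(C1)] $M$ is nonpositively curved and has rank 1.
\item[(C2)] There is a totally geodesic flat torus $T_0$ of codimension 1
such that $\Sing=T^1T_0$, or else $T_0$ lies in a \textit{flat strip}
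$T_0\times[-1,1]$ and $\Sing=T^1T_0\times[-1,1]$.
\item[(C3)] Off the torus, respectively the strip, all sectional curvatures
are negative.
\end{enumerate}

Near the torus or strip, let $x$ be the signed distance to it, let $s$ be
the nearest point projection onto it, and put $X=\partial/\partial x$. For a
unit vector $v$, we denote by $x_v$ the value of $x$ at its footpoint, by
$\phi_v$ its signed angle with the level set of $x$, and by $K_\perp(v)$ the
curvature of the plane spanned by $v$ and $X$. Consider the bound
\begin{equation}\label{eq:curv}
-C_1|x_v|^m\le K_\perp(v)\le -C_2|x_v|^m
\qquad\text{for } v\perp X,\ |x_v|<\ep,
\end{equation}
where $C_1,C_2,\ep$ are positive constants.
\begin{itemize}
\item $M$ is of \textit{Type 1} if \eqref{eq:curv} holds for all such $v$.
\item $M$ is of \textit{Type 2} if it is a surface, the lower bound in
\eqref{eq:curv} holds for all such $v$, and the upper bound holds when the
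footpoint of $v$ lies over a fixed interval $L$ of the closed geodesic
$T_0$.
\end{itemize}
The condition on the potential is as follows.
\begin{enumerate}
\item[(C4)] In Type 1, $\vp|_{\Sing}$ is constant. In Type 2,
$\vp|_{\Sing}$ factors through the projection $\Sing\to T^1T_0$.
\end{enumerate}
We extend $\vp$ to $TM$ by $\vp(rv)=r\vp(v)$ for $r\ge0$, so that
$\vp(ds(v))$ is defined.

\subsection*{The pressure gap criterion}

Let $N_R(\Sing)$ be the $R$-neighborhood of $\Sing$ in the Sasaki metric.
The result we prove is \cite[Theorem A]{CKP}.

\begin{thmx}[Chen--Kao--Park]\label{thm:main}
Let $M$ be of Type 1 or Type 2, let $\vp$ be continuous, and assume
\textup{(C1)--(C4)}. If there are $R,C,\ep_1,\ep_2>0$ with
\begin{equation}\label{eq:hyp}
\vp(v)-\vp(ds(v))\ge
-C\left(|x_v|^{\frac m2+\ep_1}+|\phi_v|^{\frac m{m+2}+\ep_2}\right)
\qquad\text{for all } v\in N_R(\Sing),
\end{equation}
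then $P(\Sing,\vp)<P(\vp)$.
\end{thmx}

The proof applies one standard convexity estimate (Lemma \ref{lem:convex})
twice. Applied to the distance from the torus, it shows that a geodesic
stays in the layer $r\le x\le2r$ for a time $O(r^{-m/2})$. Summing over
dyadic layers, we find that along any excursion near the torus the integral
of $\vp-P(\Sing,\vp)$ is bounded below by a constant. Applied to the
distance from a geodesic, it shows that such excursions can be concatenated
freely. A choice among $N$ excursions then gains $\log N$ in entropy at a
cost independent of $N$, and this is the gap.

\begin{rem}
The argument differs from that of \cite{CKP} in three respects.
\begin{enumerate}
\item In \cite[Sections 4 and 5]{CKP}, decay rates for $x$ and $\phi$ along
an excursion are derived from nonlinear differential inequalities, with a
separate analysis for each type. We need only Lemma \ref{lem:layer}, which
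treats both types together. The angle is handled by H\"older's inequality.
\item In \cite[Section 7]{CKP}, excursions are glued using the specification
theorem of \cite{BCFT}, which relies on the theory of the stable and
unstable foliations in rank 1. Here the gluing is proved directly, in Lemmas
\ref{lem:straight} and \ref{lem:return}.
\item All our excursions begin and end at one point and follow one closed
geodesic of the torus. Hence Peres' lemma, and with it the maximal ergodic
theorem, is not needed.
\end{enumerate}
\end{rem}

\begin{rem}
We never use the lower bound in \eqref{eq:curv}, and we use (C3),
\eqref{eq:curv}, and \eqref{eq:hyp} only in a collar on one side of the
torus or strip. So the proof also covers finitely many tori or strips, as in
\cite[Remark 1.2]{CKP}: one applies it to a component of largest pressure.
The results of \cite{CKP} on the geometric potential are independent of
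Theorem \ref{thm:main} and are not considered here.
\end{rem}

\subsection*{Historical Remarks}

For $\vp=0$, the gap on closed rank 1 manifolds is due to Knieper
\cite{Kni}. The first direct proof is in \cite[Section 8]{BCFT}, where
entropy is created by interrupting nearly singular orbits at freely chosen
times. Chen, Kao, and Park carried out this scheme with geodesics that
bounce off the torus, and saw that each bounce costs only a bounded amount
of potential. We keep both ideas. In particular, Proposition \ref{prop:key}
is a version of \cite[Proposition 3.3]{CKP} with a new proof. Geodesics near
a closed geodesic on which the curvature vanishes were studied earlier by
Gerber and Wilkinson \cite{GW} and by Lima, Matheus, and Melbourne
\cite{LMM}, and the time scale $r^{-m/2}$ is familiar from that work and
from \cite{CKP}.

Our counting is modeled on a criterion of Dal'bo, Otal, and Peign\'e
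\cite{DOP}: in negative curvature, a divergent subgroup with a smaller limit
set has a smaller critical exponent. Potentials were introduced into this
theory by Coud\`ene \cite{Cou}. Proofs of such gaps by counting words, with
a fixed element inserted between consecutive letters, can be found in
\cite{DPPS} and \cite[Section 2.1]{Pei}. Yang \cite{Yang} extended that
method to groups with a contracting element, using a general fellow
traveling theorem for broken paths. Lemma \ref{lem:straight} is an
elementary substitute for such a theorem. The use of recurrence in Lemma
\ref{lem:return} is the classical argument behind Eberlein's duality
condition; see \cite[Chapter III]{Bal}. These works are sources of ideas
only, and the proof below does not invoke their theorems.

\subsection*{Outline of the Paper}

Section \ref{sec:prelim} contains two standard lemmas and fixes the
notation. In Section \ref{sec:estimates} we bound the cost of one excursion.
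In Section \ref{sec:gap} we concatenate excursions and prove Theorem
\ref{thm:main}.

\section{Preliminary}\label{sec:prelim}

\subsection{Geometry of nonpositively curved manifolds}

Write $M=\wM/\Gamma$, where $\wM$ is the universal cover. Geodesics have
unit speed, and $[p,q]$ is the geodesic segment from $p$ to $q$ in $\wM$. We
use the following textbook facts; see \cite{Bal}. The distance function of
$\wM$ is jointly convex. In a geodesic triangle, a side opposite an obtuse
angle is the longest. If $Y\subset\wM$ is a complete connected totally
geodesic submanifold, then the nearest point projection onto $Y$ is
1-Lipschitz, and $d(\cdot,Y)$ is convex and is $C^2$ off $Y$.

The next lemma is the usual Riccati comparison (cf.\ \cite{EH}).

\begin{lem}\label{lem:convex}
Let $Y$ be as above, let $\gamma$ be a geodesic, and put
$h(t)=d(\gamma(t),Y)$. Let $\lambda>0$ and $0<r<h(t)$. Suppose that, along
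the final subsegment of length $r$ of the perpendicular from $Y$ to
$\gamma(t)$, every plane containing its tangent vector has curvature at most
$-\lambda^2$. Then
\[
h''(t)\ge\lambda\tanh(\lambda r)\,\bigl(1-h'(t)^2\bigr).
\]
\end{lem}

\begin{proof}
Let $\nu$ be the gradient of $d(\cdot,Y)$, and let $w$ be the component of
$\gamma'(t)$ orthogonal to $\nu$. Then $|w|^2=1-h'(t)^2$ and
$h''(t)=\langle\nabla_w\nu,w\rangle$, so we may assume $w\neq0$. The flow of
$\nu$ extends $w$ to a nowhere vanishing orthogonal Jacobi field $J$ along
the subsegment, with $J'=\nabla_J\nu$. The function
$u=\langle J',J\rangle/|J|^2$ is nonnegative because $d(\cdot,Y)$ is convex,
and
\[
u'=\frac{\langle J'',J\rangle+|J'|^2}{|J|^2}-2u^2\ge\lambda^2-u^2 .
\]
The solution of $y'=\lambda^2-y^2$ with $y(0)=0$ is
$\lambda\tanh(\lambda\,\cdot)$. Hence the final value $h''(t)/|w|^2$ of $u$
is at least $\lambda\tanh(\lambda r)$.
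\end{proof}

\subsection{Thermodynamic formalism}

A set $E\subset T^1M$ is \textit{$(t,\delta)$-separated} if the orbits of
any two of its points are at least $\delta$ apart at some time in $[0,t]$.
For a continuous potential $\psi$, let $\Lambda(\psi,\delta,t)$ be the
supremum of $\sum_{v\in E}\exp\int_0^t\psi(f_\tau v)\,d\tau$ over such sets.
Then
\[
P(\psi)=\sup_{\delta>0}\,\limsup_{t\to\infty}\frac1t\log\Lambda(\psi,\delta,t)
=\sup_\mu\Big\{h_\mu(\F)+\int\psi\,d\mu\Big\},
\]
where $\mu$ ranges over the ergodic invariant probability measures. The
second equality is the variational principle. We lift potentials to $\wM$,
write $\int_p^q\psi$ for the integral of $\psi$ along $[p,q]$, and write
$\|\psi\|$ for the supremum norm.

As in Manning's argument for entropy \cite{Man}, the pressure can be bounded
below by counting points of a $\Gamma$-orbit.

\begin{lem}\label{lem:count}
Let $p\in\wM$, let $A,T>0$, and let $N>e^A$ be an integer. Suppose that for
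every $k\ge1$ there are $N^k$ points $q\in\Gamma p$ with $d(p,q)\le kT$ and
$\int_p^q\psi\ge-kA$. Then $P(\psi)\ge(\log N-A)/T>0$.
\end{lem}

\begin{proof}
Let $2\delta$ be the injectivity radius of $M$. For some $t_k\in[0,kT]$, at
least $N^k/(1+kT/\delta)$ of the segments $[p,q]$ have length in
$[t_k,t_k+\delta]$. Since $\Gamma p$ is discrete, $t_k\to\infty$. Any two of
these segments end at least $4\delta$ apart, so they are at least $2\delta$
apart at time $t_k$. At some earlier time their distance is exactly $\delta$
in $\wM$, and hence in $M$. Their initial vectors are therefore
$(t_k,\delta)$-separated, and
\[
\log\Lambda(\psi,\delta,t_k)\ge k(\log N-A)-\log(1+kT/\delta)-\delta\|\psi\|.
\]
Divide by $t_k\le kT$ and let $k\to\infty$.
\end{proof}

\subsection{The flat torus and its collar}\label{subsec:collar}

Let $F\subset\wM$ be a lift of $T_0$ or, if there is a strip, of a boundary
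torus of the strip. It is a totally geodesic Euclidean hypersurface. Let $H$
be a component of $\wM\setminus F$, taken on the side away from the strip if
there is one. On $H$ we take $x=d(\cdot,F)$, and $s$ is the projection onto
$F$. The fundamental group of the torus acts on $F$ by translations.
Squaring a nontrivial element, we obtain $a\in\Gamma$ that preserves $H$ and
translates $F$ by some distance $\ell>0$.

In Type 1, let $c$ be the value of $\vp$ on $\Sing$, and put $\wL=F$. In
Type 2, let $\wL\subset F$ be the preimage of $L$, and let $c$ be the larger
of the averages of $\vp$ over the two orientations of $T_0$. In this case we
identify $F$ isometrically with $\R$ so that the positive direction has
average $c$, and we replace $a$ by $a^{-1}$ if necessary so that it acts by
$s\mapsto s+\ell$. Every ergodic measure on $\Sing$ is carried by a linear
flow on a torus, so it has zero entropy. By (C4) and the variational
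principle, in both types
\begin{equation}\label{eq:c}
P(\Sing,\vp)=c.
\end{equation}

Fix $0<\rho<\min\{1/8,\ \ell/2,\ \ep/4\}$ so small that the \textit{collar}
\[
\CC=\{q\in H: x(q)\le4\rho\}
\]
projects into the negatively curved part of $M$. The collar is convex.
Indeed, $d(\cdot,F)$ is convex, and a geodesic not contained in $F$ meets
$F$ at most once, and then transversally. For $0<r\le2\rho$ we define the
\textit{layer}
\[
\CC_r=\{q\in H: r\le x(q)\le2r\}.
\]
Along a geodesic $\gamma\colon[0,t]\to\CC$ we write $x(\tau)$ and $s(\tau)$
for $x(\gamma(\tau))$ and $s(\gamma(\tau))$. Since $8\rho<1$ and $s$ is
1-Lipschitz,
\begin{equation}\label{eq:length}
t-1\le d(s(0),s(t))\le\operatorname{length}(s\circ\gamma)\le t.
\end{equation}

\section{Estimates for manifolds of Type 1 and Type 2}\label{sec:estimates}

The goal of this section is the following bound on the cost of an excursion.

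\begin{prop}[Key inequality]\label{prop:key}
Under the hypotheses of Theorem \ref{thm:main}, there is $A_0>0$ such that
\[
\int_q^{q'}(\vp-c)\ge-A_0
\]
for all $q,q'\in\CC$, provided in Type 2 that $s(q)<s(q')$.
\end{prop}

The curvature bound \eqref{eq:curv} enters only through the next lemma.

\begin{lem}\label{lem:layer}
There is $B>0$ such that, for $0<r\le2\rho$, every geodesic segment
contained in $\CC_r$ has length at most $Br^{-m/2}$.
\end{lem}

\begin{proof}
Let the segment have length $3t$, and let $I$ be the middle third of its
time interval. As $r<1$, we may assume $t\ge2\ell+2$, by taking
$B\ge6\ell+6$. The function $x$ is convex and varies by at most $r$ on each
outer third, so
\[
|x'|\le r/t\le1/2\quad\text{on } I.
\]
Let $E=\{\tau\in I:s(\tau)\in\wL\}$. Below, $c_1$ and $c_2$ are positive
constants independent of $r$ and of the segment.

At times in $E$, the bound \eqref{eq:curv} lets us apply Lemma
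\ref{lem:convex} with $Y=F$, with $r/2$ in place of $r$, and with
$\lambda^2=C_2(r/2)^m$. Since $\lambda r$ is bounded, this gives
\[
x''\ge\tfrac34\lambda\tanh(\lambda r/2)\ge c_1r^{m+1}\quad\text{on } E.
\]

Next, $|E|\ge c_2t$. In Type 1 this is clear, as $E=I$. In Type 2,
\eqref{eq:length} shows that the interval $s(I)$ contains at least
$\lfloor(t-1)/\ell\rfloor\ge t/(2\ell)$ full periods of the $\ell$-periodic
set $\wL$, and $|E|\ge|s(I)\cap\wL|$ because $s$ is 1-Lipschitz.

Since $x''\ge0$ on all of $I$, we conclude that
\[
\frac{2r}{t}\ge\int_Ix''\,d\tau\ge c_1c_2\,r^{m+1}t,
\]
that is, $t^2\le2(c_1c_2)^{-1}r^{-m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\gamma\colon[0,t]\to\CC$ parametrize $[q,q']$. Put
$\alpha=\frac m2+\ep_1$, and choose $\beta<1$ with
$\frac m{m+2}<\beta\le\frac m{m+2}+\ep_2$. After increasing $C$, we have
\[
\vp(v)\ge\vp(ds(v))-C\bigl(x_v^\alpha+|\sin\phi_v|^\beta\bigr)
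\]
for \emph{every} unit vector $v$ based in $\CC$. Over $N_R(\Sing)$ this
follows from \eqref{eq:hyp}. Elsewhere $x_v^\alpha+|\sin\phi_v|^\beta$ is
bounded away from zero by compactness, while
$|\vp(v)-\vp(ds(v))|\le2\|\vp\|$. Since $x'=\sin\phi$ along $\gamma$, we
obtain
\begin{equation}\label{eq:split}
\int_q^{q'}\vp\ge\int_0^t\vp(ds(\gamma'))\,d\tau
-C\int_0^t\bigl(x^\alpha+|x'|^\beta\bigr)\,d\tau .
\end{equation}

The first term on the right is the integral of $\vp$ along $s\circ\gamma$.
In Type 1 it equals $c\cdot\operatorname{length}(s\circ\gamma)$. In Type 2,
$\gamma$ does not lie in a perpendicular to $F$, so it meets each of them at
most once, and $s\circ\gamma$ is increasing. Each full period then
contributes $c\ell$, so the integral differs from
$c\cdot\operatorname{length}(s\circ\gamma)$ by at most $2\ell\|\vp\|$. By
\eqref{eq:length}, in both types the first term is at least
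$ct-(2\ell+1)\|\vp\|$.

It remains to bound the last integral in \eqref{eq:split} independently of
$\gamma$. Cut $[0,t]$ at a minimum of the convex function $x$, so that $x$
is monotone on each of the two parts. In either part, the times at which
$\gamma$ lies in $\CC_r$ form an interval $I$, with $\int_I|x'|\le r$ and,
by Lemma \ref{lem:layer}, $|I|\le Br^{-m/2}$. H\"older's inequality gives
\[
\int_I\bigl(x^\alpha+|x'|^\beta\bigr)\,d\tau
\le(2r)^\alpha|I|+r^\beta|I|^{1-\beta}
\le2^\alpha B\,r^{\alpha-\frac m2}
+B^{1-\beta}\,r^{\frac{m+2}2\left(\beta-\frac m{m+2}\right)}.
\]
Both exponents of $r$ are positive, so the right side is summable over
$r=2\rho,\rho,\rho/2,\dots$. These layers cover $\CC$, and the proposition
follows.
\end{proof}

\section{The pressure gap}\label{sec:gap}

Fix $p\in H$ with $x(p)=3\rho$. The closed $\rho$-balls about the points
$a^jp$ lie in $\CC_{2\rho}$. By compactness, there is $\lambda>0$ such that
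all sectional curvatures are at most $-\lambda^2$ on the closed $\rho$-ball
about $p$, and hence about every point of $\Gamma p$. Set
\[
\kappa=\lambda\tanh(\lambda\rho/2),\qquad
\theta=\tanh(\kappa\rho/4)\in(0,1).
\]

\subsection{Concatenating geodesic loops}

The \textit{turning angle} of a broken geodesic at a vertex is the angle
between the incoming and outgoing velocities.

\begin{lem}\label{lem:straight}
Consider a broken geodesic with vertices $p_0,\dots,p_l\in\Gamma p$, sides
of length at least $1$, and turning angles less than $\theta$. Then
$[p_0,p_l]$ contains points $q_0=p_0,q_1,\dots,q_l=p_l$, in this order, with
$d(p_i,q_i)<\rho$ for all $i$.
\end{lem}

\begin{proof}
Let $Y$ be a complete geodesic through $p_0$ and $p_l$, and let $h$ be the
distance to $Y$ along the broken geodesic, as a function of arc length.
Since $h$ is convex on each side, it attains its maximum at a vertex, which
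we place at time $0$.

Suppose that $h(0)\ge\rho$. This vertex is then an interior one, and
$h'(0^-)\ge0$, so $h'(0^+)>-\theta$. For $0<\tau<\rho/2$ we have
$h(\tau)>\rho/2$, and the final subsegment of length $\rho/2$ of the
perpendicular from $Y$ lies within $\rho$ of the vertex. Lemma
\ref{lem:convex} gives $h''\ge\kappa(1-h'^2)$ at these times. Comparing with
the solution of $y'=\kappa(1-y^2)$, $y(0)=-\theta$, we get
\[
h'(\tau)>\tanh\bigl(\kappa(\tau-\rho/4)\bigr).
\]
The right side has integral zero over $[0,\rho/2]$. Thus $h(\rho/2)>h(0)$,
contrary to maximality. So each $p_i$ is at distance less than $\rho$ from
its projection $q_i$ to $Y$.

To check the order, let $0<i<l$ and $d_\pm=d(p_i,p_{i\pm1})$. If $q_i$ were
not strictly between $q_{i-1}$ and $q_{i+1}$, we would have
\[
d(p_{i-1},p_{i+1})\le\bigl|d(q_i,q_{i+1})-d(q_i,q_{i-1})\bigr|+2\rho
\le|d_+-d_-|+6\rho<\max\{d_+,d_-\},
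\]
because $6\rho<1\le d_\pm$. This is impossible, since the triangle
$p_{i-1}p_ip_{i+1}$ has an obtuse angle at $p_i$.
\end{proof}

For a nontrivial $g\in\Gamma$, the segment $[p,gp]$ projects to a geodesic
loop in $M$. We denote its initial and terminal velocities by $v^-(g)$ and
$v^+(g)$. All these vectors lie in a single unit tangent sphere of $M$. The
next lemma provides a loop that leads from the end of a given loop back to
its beginning.

\begin{lem}\label{lem:return}
For every nontrivial $g\in\Gamma$ there is $b\in\Gamma$ with $d(p,bp)\ge1$,
\[
\angle\bigl(v^+(g),v^-(b)\bigr)<\theta/2,\quad\text{and}\quad
\angle\bigl(v^+(b),v^-(g)\bigr)<\theta/2 .
\]
\end{lem}

\begin{proof}
The Liouville measure is finite, invariant, and fully supported. By
Poincar\'e recurrence, there are $v_i\to v^-(g)$ and $\tau_i\to\infty$ with
$f_{\tau_i}v_i\to v^-(g)$. Put $t=d(p,gp)$. The orbit segments from $f_tv_i$
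to $f_{\tau_i}v_i$ have initial vectors tending to $v^+(g)$ and terminal
vectors tending to $v^-(g)$. They lift to geodesic segments in $\wM$ whose
endpoints are within $o(1)$ of $p$ and of $b_ip$, for some $b_i\in\Gamma$.
By convexity of the distance, these lifts stay within $o(1)$ of $[p,b_ip]$
throughout, in particular during the first and last unit of time. Hence
$v^-(b_i)\to v^+(g)$ and $v^+(b_i)\to v^-(g)$. Take $b=b_i$ with $i$ large.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct a family of words in $\Gamma$, bound the integral of $\vp-c$
along each of them, and show that they are distinct. Lemma \ref{lem:count}
then gives the gap.

\smallskip
\textbf{Step 1: the words.}
Let $t_j=d(p,a^jp)$, so that $t_j\ge j\ell$, and let $D=B(2\rho)^{-m/2}$.
Passing to a sparse subsequence along which $v^-(a^j)$ and $v^+(a^j)$
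converge, we find an infinite set $S$ of positive integers such that, for
all $j<j'$ in $S$,
\begin{equation}\label{eq:S}
\angle\bigl(v^\pm(a^j),v^\pm(a^{j'})\bigr)<\theta/2,\qquad
t_j>D+1,\qquad t_{j'}-t_j>D+1 .
\end{equation}
Let $b$ be given by Lemma \ref{lem:return} for $g=a^{\min S}$. For
$\omega=(j_1,\dots,j_k)\in S^k$, put
\[
g_\omega=a^{j_1}b\,a^{j_2}b\cdots a^{j_k}b .
\]
Consider the broken geodesic with vertices
$p,\ a^{j_1}p,\ a^{j_1}bp,\ a^{j_1}ba^{j_2}p,\ \dots,\ g_\omega p$. Its
sides are $\Gamma$-translates of the segments $[p,a^{j_i}p]$ and $[p,bp]$.
Its turning angles have the form $\angle(v^+(a^j),v^-(b))$ or
$\angle(v^+(b),v^-(a^j))$ with $j\in S$, so they are less than $\theta$. By
Lemma \ref{lem:straight}, the segment $[p,g_\omega p]$ passes within $\rho$
of all the vertices, in order.

\smallskip
\textbf{Step 2: the integrals.}
The points given by Lemma \ref{lem:straight} cut $[p,g_\omega p]$ into $2k$
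pieces. The $k$ pieces that correspond to $b$ have length at most
$d(p,bp)+1$. Each of the others is a $\Gamma$-translate of a segment
$[q,q']$ with $d(q,p)<\rho$ and $d(q',a^jp)<\rho$ for some $j\in S$. Here
$q,q'\in\CC$, and in Type 2 we have $s(q')-s(q)\ge j\ell-2\rho>0$. So
Proposition \ref{prop:key} applies to these pieces, and
\begin{equation}\label{eq:cost}
\int_p^{g_\omega p}(\vp-c)\ge-kA,\qquad\text{where }
A=A_0+2\|\vp\|\,\bigl(d(p,bp)+1\bigr).
\end{equation}

\smallskip
\textbf{Step 3: the map $\omega\mapsto g_\omega p$ is injective on $S^k$.}
Suppose that two different words give the same point. After cancelling their
common initial part, we may assume that they begin with letters $j<j'$. By
Step 1, the geodesic from $p$ to their common endpoint passes within $\rho$
of $a^jp$ and of $a^{j'}p$, at times $\tau$ and $\tau'$ with
$|\tau-t_j|<\rho$ and $|\tau'-t_{j'}|<\rho$. By \eqref{eq:S}, both $\tau$
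and $\tau'-\tau$ exceed $D$. The geodesic is in $\CC_{2\rho}$ at the times
$0$, $\tau$, and $\tau'$, and the convex function $x$ is monotone on at
least one of $[0,\tau]$ and $[\tau,\tau']$. On that interval the geodesic
stays in $\CC_{2\rho}$, which contradicts Lemma \ref{lem:layer}.

\smallskip
Finally, choose a subset $S_0\subset S$ with a finite number $N>e^A$ of
elements, and put $T=d(p,bp)+\max_{j\in S_0}t_j$. For each $k$, the $N^k$
points $g_\omega p$ with $\omega\in S_0^k$ are distinct, lie within $kT$ of
$p$, and satisfy \eqref{eq:cost}. By \eqref{eq:c} and Lemma \ref{lem:count},
\[
P(\vp)-P(\Sing,\vp)=P(\vp-c)\ge\frac{\log N-A}{T}>0 .\qedhere
\]
\end{proof}

\end{document}
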